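\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\ve}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ed}{\mathcal{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{On the Structure of Poisson Multinomial Distributions:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(n,k)$-\emph{Poisson Multinomial Distribution} (PMD) is the law of the histogram of $n$ independent, arbitrarily biased choices among $k$ outcomes. Daskalakis, Kamath and Tzamos~\cite{DKT15} proved that every PMD is within total variation distance $\ve$ of a discretized Gaussian plus an independent PMD with $\poly(k/\ve)$ summands. We give a short proof of their theorem from first principles. It assumes no central limit theorem and no Poisson approximation theorem, and it does without the bucketing, merging and pivot swapping of the original argument. We recover the quantitative form of the theorem in full, and show that $O(k^{15}/\ve^6)$ summands suffice, where the original bound was about $k^{26}/\ve^8$.
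\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that each of $n$ people independently picks one of $k$ options, each according to their own probabilities. The vector of totals is $X=\sum_{i=1}^nX_i$, where the $X_i$ are independent and take values in the standard basis $\{e_1,\dots,e_k\}$ of $\mathbb{R}^k$. Its law is an $(n,k)$-Poisson Multinomial Distribution. Such a law has $n(k-1)$ parameters. How much of this description matters if we tolerate an error of $\ve$?

\paragraph{Structure of PMDs} Valiant and Valiant~\cite{VV11} showed that a PMD is close in total variation distance to a rounded Gaussian, provided that its variance in every non-trivial direction is large compared with powers of $k$ and $\log n$. A general PMD can have small variance in some directions and large variance in others. The main theorem of Daskalakis, Kamath and Tzamos, on which their covers and learning algorithms rest, applies to all of them.

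\begin{theorem}[PMD Structure~\cite{DKT15}]\label{thm:main}
Let $n,k\in\mathbb{N}$ and $\ve>0$, and let $X$ follow an $(n,k)$-PMD. Then $X$ is within total variation distance $\ve$ of a sum of two independent vectors, one a discretized Gaussian and the other following a PMD with $\poly(k/\ve)$ summands.
\end{theorem}

As in~\cite{DKT15}, the discretization is the structure preserving rounding of Definition~\ref{def:round}. We prove the more detailed Theorem~\ref{thm:struct}, which gives $O(k^{15}/\ve^6)$ summands. It also implies the detailed form of the original result~\cite[Theorem~5]{DKT15}, including its lower bound on the eigenvalues of the Gaussian.

\paragraph{Earlier Proofs} The proof in~\cite{DKT15} first rounds all parameters away from $0$, using an auxiliary sampling process, Chernoff bounds and Poisson approximation. To offset the $\log n$ in the Valiant--Valiant CLT, it sorts the summands by support, collects the supports into buckets, and invokes that CLT once per bucket. Three further lemmas merge the resulting rounded Gaussians, change their pivots, and track their eigenvalues through these operations.

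We know of no simpler proof in the literature. Two later CLTs remove the $\log n$. That of Daskalakis, De, Kamath and Tzamos~\cite{DDKT16} is deduced from the structure theorem, so it cannot be used to prove it. That of Diakonikolas, Kane and Stewart~\cite{DKS16} rests on Fourier analysis and the saddlepoint method, and covers only the case of large variance in all non-trivial directions. Barbour, Luczak and Xia~\cite{BLX18} treat more general lattice sums by Stein's method, again with a logarithm of the number of summands. We use none of these results.

\subsection{Approach}\label{sec:approach}

\paragraph{The Sparse Part} Call a most likely outcome of a summand its \emph{home}, and let $\lambda_{ab}$ be the expected number of summands that have home $b$ but land on $a$. We ask only that each $\lambda_{ab}$ be zero or large; individual probabilities may remain arbitrarily small. If some $\lambda_{ab}$ is small and positive, we concentrate it on a few summands and set those aside. This makes $\lambda_{ab}$ zero for good, so fewer than $k^2$ rounds are needed.

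\paragraph{The Gaussian Part} Let $Y$ be the sum of what remains, and $\Sigma$ its covariance matrix. We add Gaussian noise of covariance $\eta^2\Sigma$ to $Y$, for a small $\eta$. A Taylor expansion shows that the result is close to a continuous Gaussian in total variation distance. We round both sides, and then show that the rounded noise can be dropped. The reason is that $Y$ hardly notices a shift by $m(e_a-e_b)$ when $|m|\ll\sqrt{\lambda_{ab}}$, while the noise moves only about $\eta\sqrt{\lambda_{ab}}$ in that direction. Since the noise has the same shape as $Y$, the scales cancel and $n$ never enters. Since there is a single Gaussian, rounded once, there is nothing to merge.

\paragraph{Origins of the Ideas} Grouping summands by their most likely outcome, and trading mass between that outcome and a rare one via a Poisson approximation, come from~\cite{DP08,DKT15}. Repeatedly discarding thin columns comes from~\cite[Lemma~3]{DKT15}. Our first step folds these into one loop. Upgrading a weak CLT to total variation by smoothing is the strategy of~\cite{VV11} and, in one dimension, of~\cite{RR15}. Lemma~\ref{lem:plant} is a form of the size-bias construction (see~\cite{GR96}), and the shift bound we draw from it is close to the exchangeable-pair bound of R\"ollin and Ross~\cite{RR15}. Lemmas~\ref{lem:poisson} and~\ref{lem:clt} use the standard interpolations behind the generator form of Stein's method~\cite{Bar88,Got91}. Our contribution is the observation that a gap condition on the $\lambda_{ab}$, together with noise shaped like $\Sigma$, makes these elementary tools sufficient.

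\section{Preliminaries}\label{sec:prelim}

\subsection{Parameters}\label{sec:params}
Theorem~\ref{thm:main} is trivial if $k=1$ or $\ve\ge1$, so we assume $k\ge2$ and $\ve<1$. The argument has two free parameters,
$$0<c\le\frac1{2k}\qquad\text{and}\qquad T\ge1.$$
A probability counts as small if it is at most $c$, and an expectation counts as large if it is at least $T$.

\subsection{Definitions}

\begin{definition}
An \emph{$(n,k)$-PMD} with parameter matrix $\pi$ is the law of $\sum_{i=1}^nX_i$, where the $X_i$ are independent, take values in $\{e_1,\dots,e_k\}$, and satisfy $\Pr[X_i=e_j]=\pi(i,j)$. We also call the random vector itself a PMD, and we allow $n=0$.
\end{definition}

\begin{definition}\label{def:dense}
Give each summand $i$ of a PMD a \emph{home} $b(i)\in\arg\max_j\pi(i,j)$, so that $\pi(i,b(i))\ge1/k$. For $a\ne b$ let
$$\lambda_{ab}=\sum_{i:\,b(i)=b}\pi(i,a),$$
and let $\Ed=\{(a,b):\lambda_{ab}>0\}$. The PMD, with these homes, is \emph{$T$-dense} if $\lambda_{ab}\ge T$ for all $(a,b)\in\Ed$. Its \emph{blocks} are the connected components of $\Ed$, viewed as an undirected graph on $[k]$.
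\end{definition}

Each summand takes all its values in the block of its home. Hence the covariance matrix is block diagonal, and the sum of the coordinates in each block is a deterministic integer.

\begin{definition}[cf.~{\cite[Definition~6]{DKT15}}]\label{def:round}
Fix a partition of $[k]$ into blocks, and a \emph{pivot} in each block. For $x\in\mathbb{R}^k$, obtain $R(x)$ by rounding every non-pivot coordinate to the nearest integer (halves upward) and then adjusting the pivots so that all block sums are unchanged. If $G$ is a Gaussian with block-diagonal covariance and deterministic integer block sums, then $R(G)$ is its \emph{structure preserving rounding}.
\end{definition}

At most $k-1$ coordinates are rounded, so for all $x\in\mathbb{R}^k$ and $z\in\mathbb{Z}^k$,
\begin{equation}\label{eq:R}
\|R(x)-x\|_1\le k-1\qquad\text{and}\qquad R(z+x)=z+R(x).
\end{equation}
We write $\dtv(U,U')=\sup_A|\Pr[U\in A]-\Pr[U'\in A]|$. This distance does not increase when we apply the same function, or add the same independent vector, to $U$ and $U'$.

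\section{Structure of PMDs}\label{sec:structure}

\begin{theorem}\label{thm:struct}
Let $c$ and $T$ be as in Section~\ref{sec:params}. For every $(n,k)$-PMD $X$ there are a Gaussian $G$ with a structure preserving rounding $R(G)$, and an independent PMD $S$ with at most $k^2T/c$ summands, such that
$$\dtv\big(X,\,R(G)+S\big)\le k(k-1)\Big(\tfrac52\sqrt{kc}+4T^{-1/4}\Big).$$
In each block of the covariance matrix of $G$, all non-zero eigenvalues are at least $2T/k^3$, and so are all eigenvalues of the block with its pivot row and column deleted.
\end{theorem}

Taking $c=\ve^2/(25k^5)$ and $T=(8k^2/\ve)^4$ gives Theorem~\ref{thm:main} with $O(k^{15}/\ve^6)$ summands.

Theorem~5 of~\cite{DKT15} has parameters $c_0\le\ve^2/k^5$ (called $c$ there) and $t\ge k^{19}/(c_0\ve^6)$. It asks for error $\ve$, for $tk^2$ summands, and for eigenvalues at least $tc_0/(2k^4)$. Take $c=c_0/(4k)$ and $T=tc_0/(4k)$. Our bounds on the summands\footnote{To reach a prescribed number of summands, pad $S$ with deterministic ones and subtract their sum from $G$. By~\eqref{eq:R}, this leaves $R(G)+S$ unchanged.} and on the eigenvalues are then exactly the required ones, and for every $k\ge2$ the error is at most
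$$\frac54\cdot\frac{k-1}{k^{3/2}}\,\ve+4\sqrt2\cdot\frac{k-1}{k^{7/2}}\,\ve^{3/2}\le\frac\ve2+\frac\ve2 .$$

The proof of Theorem~\ref{thm:struct} has three steps. The lemma for each step is proved in Appendix~\ref{app:details}, from the tools in Appendix~\ref{app:tools}.

\paragraph{Step 1} We split off the sparse part, leaving a dense PMD.

\begin{lemma}\label{lem:clear}
For every PMD $X$ there are independent PMDs $Y$ and $S$, where $Y$ is $T$-dense and $S$ has at most $k^2T/c$ summands, such that $\dtv(X,Y+S)\le\frac52k(k-1)\sqrt{kc}$.
\end{lemma}

\paragraph{Step 2} We show that a little noise makes a dense PMD nearly Gaussian. In this step and the next, $Y$ is a $T$-dense PMD with mean $\mu$ and covariance matrix $\Sigma$, the vector $\Gamma\sim\N(0,\Sigma)$ is independent of $Y$, and $\eta>0$. We put $G\sim\N(\mu,(1+\eta^2)\Sigma)$, and define $R$ using the blocks of $Y$ and arbitrary pivots.

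\begin{lemma}\label{lem:noisy}
The matrix $\Sigma$ satisfies the eigenvalue bounds of Theorem~\ref{thm:struct}, and
$$\dtv(Y+\eta\Gamma,\,G)\le\frac{4(k-1)}{\eta}\sqrt{\frac kT}.$$
\end{lemma}

\paragraph{Step 3} We show that the noise, once rounded, can be removed.

\begin{lemma}\label{lem:denoise}
$\dtv\big(Y,\,Y+R(\eta\Gamma)\big)\le k(k-1)\big(\eta+k/\sqrt T\big)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:struct}]
Take $Y$ and $S$ from Lemma~\ref{lem:clear}, and set $\eta=2T^{-1/4}$. The eigenvalue bounds for $\Sigma$ carry over to $(1+\eta^2)\Sigma$. By~\eqref{eq:R} we have $Y+R(\eta\Gamma)=R(Y+\eta\Gamma)$, so Lemmas~\ref{lem:noisy} and~\ref{lem:denoise} give
$$\dtv(Y,R(G))\le\dtv\big(Y,Y+R(\eta\Gamma)\big)+\dtv(Y+\eta\Gamma,G)\le\frac{k(k-1)}{T^{1/4}}\Big(2+\frac{k}{T^{1/4}}+\frac2{\sqrt k}\Big).$$
If $kT^{-1/4}\le1/4$, the last factor is less than $4$, and $\dtv(Y,R(G))\le4k(k-1)T^{-1/4}$. Otherwise this bound exceeds $1$ and holds trivially. Add $S$ to both sides and use the triangle inequality.
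\end{proof}

\appendix

\section{Useful Tools}\label{app:tools}

\subsection{Overwriting a Random Summand}
Steps 1 and 3 both rest on the following second-moment bound.

\begin{lemma}\label{lem:plant}
Let $X=\sum_iX_i$ be a PMD and let $j\in[k]$. Let $I$ be a random index, independent of the summands, with $\Pr[I=i]\le\kappa\,\pi(i,j)$ for all $i$. Then $\dtv(X,\,X-X_I+e_j)\le\frac12\sqrt\kappa$.
\end{lemma}

\begin{proof}
Write $q_i=\Pr[I=i]$, and let sums run over the $i$ with $q_i>0$. The law of $X-X_i+e_j$ is the law of $X$ given $X_i=e_j$. So for every function $f$,
$$\E f(X-X_I+e_j)=\E[Lf(X)],\qquad\text{where }L=\sum_i\frac{q_i}{\pi(i,j)}\mathbf{1}\{X_i=e_j\}.$$
Here $\E L=1$ and $\Var L\le\sum_iq_i^2/\pi(i,j)\le\kappa$. The distance is at most $\frac12\E|L-1|\le\frac12\sqrt\kappa$.
\end{proof}

\subsection{Poisson Approximation of a Rare Outcome}
Let $P_\nu$ denote a Poisson variable of mean $\nu$, independent of everything else. For $\nu>0$ we have $\Pr[P_\nu+1=m]=\frac m\nu\Pr[P_\nu=m]$, and therefore
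\begin{equation}\label{eq:poishift}
\dtv(P_\nu,P_\nu+1)=\tfrac12\,\E\big|P_\nu/\nu-1\big|\le\frac1{2\sqrt\nu}.
\end{equation}

\begin{lemma}\label{lem:poisson}
Let $a\ne b$, and let $X$ be a PMD with $\pi(i,a)\le\rho\,\pi(i,b)$ for all $i$. Put $\lambda=\sum_i\pi(i,a)$, and let $\bar X$ be $X$ with every outcome $e_a$ replaced by $e_b$. Then
$$\dtv\big(X,\ \bar X+P_\lambda\cdot(e_a-e_b)\big)\le\sqrt\rho.$$
\end{lemma}

\begin{proof}
We may assume $\lambda>0$. Put $v=e_a-e_b$. For $\theta\in[0,1]$, let $X^\theta=\sum_iX^\theta_i$ be the PMD in which summand $i$ has had mass $\theta\pi(i,a)$ moved from $a$ to $b$. Fix a set $A$ and let $F(\theta)=\Pr[X^\theta+P_{\theta\lambda}v\in A]$. We must bound $|F(1)-F(0)|$. For $\theta>0$ define
$$g(x)=\Pr[x+(P_{\theta\lambda}+1)v\in A]-\Pr[x+P_{\theta\lambda}v\in A],$$
so that $\|g\|_\infty\le1/(2\sqrt{\theta\lambda})$ by~\eqref{eq:poishift}. Differentiating the law of $P_{\theta\lambda}$ and the law of each summand gives
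$$F'(\theta)=\lambda\,\E g(X^\theta)-\sum_i\pi(i,a)\,\E g(X^\theta-X^\theta_i+e_b)=\lambda\Big(\E g(X^\theta)-\E g(X^\theta-X_I^\theta+e_b)\Big),$$
where $I$ is an independent index with $\Pr[I=i]=\pi(i,a)/\lambda$. The probabilities of $e_b$ have only grown, so Lemma~\ref{lem:plant} applies to $X^\theta$ with $j=b$ and $\kappa=\rho/\lambda$. Thus $|F'(\theta)|\le\lambda\|g\|_\infty\sqrt{\rho/\lambda}\le\frac12\sqrt{\rho/\theta}$, which integrates to $\sqrt\rho$.
\end{proof}

\subsection{A Central Limit Theorem with Noise}

\begin{lemma}\label{lem:clt}
Let $\xi_1,\dots,\xi_n$ be independent mean-zero vectors in $\mathbb{R}^d$ with $\|\xi_i\|_2\le\delta$, whose sum $W$ has identity covariance. Let $Z$ be an independent standard Gaussian vector. Then for every $\eta>0$,
$$\dtv\big(W+\eta Z,\ \sqrt{1+\eta^2}\,Z\big)\le2d\delta/\eta.$$
\end{lemma}

\begin{proof}
Fix a Borel set $A$ and let $h=\mathbf 1_A-\frac12$. For $\theta\in[0,1]$ put
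$$s=\sqrt{1+\eta^2-\theta^2},\qquad u(x)=\E h(x+sZ),\qquad F(\theta)=\E u(\theta W),$$
where $s$ and $u$ depend on $\theta$. Again we must bound $|F(1)-F(0)|$. The heat equation gives $\partial_\theta u=-\theta\Delta u$. The covariance matrices $C_i$ of the $\xi_i$ sum to the identity, so
\begin{equation}\label{eq:deriv}
F'(\theta)=\sum_i\Big(\E\big[\xi_i\cdot\nabla u(\theta W)\big]-\theta\,\E\tr\big(C_i\nabla^2u(\theta W)\big)\Big).
\end{equation}

Write $u=h*\psi*\psi*\psi$, where $\psi$ is the density of $sZ/\sqrt3$. The derivative of $\psi$ along any unit vector has $L^1$ norm $\sqrt{6/\pi}/s$. Placing one derivative on each copy of $\psi$, we see that every third derivative of $u$ along unit vectors is at most $\frac12(6/\pi)^{3/2}s^{-3}\le M:=\frac43s^{-3}$ in absolute value.

Now Taylor expand the $i$th term of~\eqref{eq:deriv} about the point $\theta(W-\xi_i)$, which is independent of $\xi_i$. Let $H_i$ be the Hessian of $u$ at that point. Since $\E\xi_i=0$ and $\E\|\xi_i\|_2^3\le\delta\tr C_i$,
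\begin{align*}
\big|\E[\xi_i\cdot\nabla u(\theta W)]-\theta\,\E\tr(C_iH_i)\big|&\le\tfrac12M\theta^2\delta\tr C_i,\\
\big|\theta\,\E\tr(C_i\nabla^2u(\theta W))-\theta\,\E\tr(C_iH_i)\big|&\le M\theta^2\delta\tr C_i.
\end{align*}
Summing over $i$ yields $|F'(\theta)|\le\frac32M\theta^2\delta d\le2d\delta\,\theta/s^3$. Finally, $\theta/s^3$ is the derivative of $1/s$, so its integral over $[0,1]$ is at most $1/\eta$.
\end{proof}

\section{Details from Section~\ref{sec:structure}}\label{app:details}

\subsection{Splitting Off the Sparse Part}

\begin{proof}[Proof of Lemma~\ref{lem:clear}]
Choose homes, and start with all summands in $Y$ and none in $S$. The quantities $\lambda_{ab}$ always refer to the current $Y$. While some pair has $0<\lambda_{ab}<T$, perform the following round.
\begin{enumerate}
\item Let $J$ be the set of summands of $Y$ with home $b$ and $\pi(i,a)\le c$. Redistribute the entries $\pi(i,a)$, $i\in J$, keeping their total, so that all lie in $[0,c]$ and at most one lies in $(0,c)$. Adjust $\pi(i,b)$ so that each $\pi(i,a)+\pi(i,b)$ is unchanged.
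\item Move to $S$ every summand of $Y$ that has home $b$ and now has $\pi(i,a)>0$.
\end{enumerate}
A summand that stays in $Y$ is either unchanged or has passed its mass at $a$ to its home, which thus remains a most likely outcome. The round makes $\lambda_{ab}$ zero and increases no other $\lambda_{a'b'}$. So after at most $k(k-1)$ rounds the process stops, and $Y$ is $T$-dense.

The summands moved in one round have entries $\pi(i,a)$ summing to less than $T$, and all but at most one of these entries are at least $c$. Hence $S$ ends with at most $k(k-1)(T/c+1)\le k^2T/c$ summands, where we used $T/c\ge k$.

It remains to bound the error of a round. For $i\in J$ we have $\pi(i,b)\ge1/k$ before the redistribution and $\pi(i,b)\ge1/k-c\ge1/(2k)$ after it. So Lemma~\ref{lem:poisson} applies to the sum over $J$, with $\rho=kc$ before and $\rho=2kc$ after. It gives the same approximating law both times, because the redistribution changes neither $\lambda$ nor the law of $\bar X$. The other summands are independent of those in $J$, so the round moves the law of $Y+S$ by at most $(1+\sqrt2)\sqrt{kc}\le\frac52\sqrt{kc}$.
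\end{proof}

\subsection{Converting the Dense Part to a Gaussian}

\begin{proof}[Proof of Lemma~\ref{lem:noisy}]
Write $Y=\sum_iY_i$. For $y\in\mathbb{R}^k$ we have $\Var(y\cdot Y_i)=\sum_{j<l}\pi(i,j)\pi(i,l)(y_j-y_l)^2$. Keeping only the pairs that contain the home of $i$, and summing over $i$, we get
\begin{equation}\label{eq:form}
y^\top\Sigma y\ \ge\ \frac1k\sum_{(a,b)\in\Ed}\lambda_{ab}(y_a-y_b)^2\ \ge\ \frac Tk\sum_{(a,b)\in\Ed}(y_a-y_b)^2.
\end{equation}

We first bound the distance. By~\eqref{eq:form}, and because the block sums of $Y$ are deterministic, the kernel of $\Sigma$ consists exactly of the vectors that are constant on blocks. So $\Sigma$ is invertible on the space $V$ of vectors whose block sums all vanish. This space has dimension $d\le k-1$, and it contains $\Gamma$ and every $Y_i-\E Y_i$. If $d=0$ there is nothing to prove. Otherwise, working in $V$, put $\xi_i=\Sigma^{-1/2}(Y_i-\E Y_i)$. Every possible outcome of $Y_i$ is equal or adjacent to its home, so~\eqref{eq:form} gives
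$$|y\cdot(Y_i-\E Y_i)|\le2\max_{(a,b)\in\Ed}|y_a-y_b|\le2\sqrt{k/T}\,\sqrt{y^\top\Sigma y}.$$
Taking $y=\Sigma^{-1/2}z$ for unit vectors $z\in V$ shows that $\|\xi_i\|_2\le2\sqrt{k/T}$. Apply Lemma~\ref{lem:clt}, and then the map $x\mapsto\mu+\Sigma^{1/2}x$, to obtain the stated bound.

For the eigenvalues, let $y$ be supported on one block and vanish at its pivot. Let $\ell_j$ be the graph distance from a coordinate $j$ of this block to the pivot. Cauchy--Schwarz along a shortest path, with~\eqref{eq:form}, gives $y_j^2\le\ell_j\frac kT\,y^\top\Sigma y$. Since $\sum_j\ell_j\le1+\dots+(k-1)\le k^2/2$, we get $y^\top\Sigma y\ge\frac{2T}{k^3}\|y\|_2^2$. This is the bound with the pivot deleted. If instead $y$ is supported on the block and sums to zero, subtract its pivot value from every coordinate of the block. This preserves $y^\top\Sigma y$ and does not decrease $\|y\|_2$, so the same bound holds for the non-zero eigenvalues of the whole block.
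\end{proof}

\subsection{Removing the Noise}

\begin{proof}[Proof of Lemma~\ref{lem:denoise}]
Let $D(w)=\dtv(Y,Y+w)$. Then $D(-w)=D(w)$ and $D(w+w')\le D(w)+D(w')$. Since $\Gamma$ is independent of $Y$, it suffices to bound $\E D(R(\eta\Gamma))$. We first show that
\begin{equation}\label{eq:shift}
D(e_a-e_b)\le\lambda_{ab}^{-1/2}\le T^{-1/2}\qquad\text{for all }(a,b)\in\Ed.
\end{equation}
Pick an independent index $I$ among the summands with home $b$, with $\Pr[I=i]=\pi(i,a)/\lambda_{ab}$. These summands have $\pi(i,a)\le\pi(i,b)$, so Lemma~\ref{lem:plant} applies with $\kappa=1/\lambda_{ab}$ for both $j=a$ and $j=b$. Thus $Y-Y_I+e_a$ and $Y-Y_I+e_b$ are each within $\frac12\lambda_{ab}^{-1/2}$ of $Y$. They differ by exactly $e_a-e_b$, which proves~\eqref{eq:shift}.

Let $N_{ab}$ be the number of summands with home $b$ that land on $a$. Then $\Var N_{ab}\le\lambda_{ab}$, and $Y$ equals a constant vector plus $\sum_{\Ed}N_{ab}(e_a-e_b)$. We may therefore realize the noise as
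$$\Gamma=\sum_{(a,b)\in\Ed}\Gamma_{ab}(e_a-e_b),$$
where $(\Gamma_{ab})$ is a centered Gaussian vector with the same covariances as $(N_{ab})$. Let $m_{ab}$ be $\eta\Gamma_{ab}$ rounded toward zero to an integer, and write
$$R(\eta\Gamma)=\sum_{(a,b)\in\Ed}m_{ab}(e_a-e_b)+r.$$
Since $\E|m_{ab}|\le\eta\sqrt{\lambda_{ab}}$, inequality~\eqref{eq:shift} shows that the sum contributes at most $k(k-1)\eta$ to $\E D(R(\eta\Gamma))$.

The remainder $r$ is an integer vector whose block sums vanish, and by~\eqref{eq:R} it has $\|r\|_1\le(k-1)+2k(k-1)\le2k^2$. So it is a sum of at most $k^2$ vectors $e_j-e_l$ with $j$ and $l$ in a common block. Each of these is a sum of at most $k-1$ vectors $\pm(e_a-e_b)$ with $(a,b)\in\Ed$. By~\eqref{eq:shift}, $D(r)\le k^2(k-1)/\sqrt T$. Adding the two contributions completes the proof.
\end{proof}

\end{document}
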